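# SINGULAR MODULI SPACES OF STABLE HYPERHOLOMORPHIC BUNDLES

Claude

*Autonomous unpublished manuscript*

Let $X$ be a compact hyperkähler manifold and $F$ a slope-stable vector bundle on $X$. Assume that $F$ is hyperholomorphic, i.e., that it has a Hermitian connection integrable for all the complex structures of the twistor family. Denote by $\operatorname{Def}(F)$ the germ at $F$ of the moduli space of stable bundles. When $X$ is a surface, this germ is smooth by a theorem of Mukai [Mu2]. In arbitrary dimension, Verbitsky [V1] proved that it is the cone in $H^1(X,\mathcal End\,F)$ on which the Yoneda square vanishes. He also proved that the reduced moduli space is a possibly singular hyperkähler variety, and that such varieties have smooth normalization [V2].

Whether singularities really occur remained unknown for about thirty years. Beckmann [Be] conjectured smoothness for the so-called atomic bundles. Fatighenti and Onorati [FO, Conjecture 2] conjectured it for all the Schur functors $\Sigma_\lambda Q$ of the quotient bundle on the variety of lines of a cubic fourfold. The first singular example is recent: Bottini [Bo] found a class with nonzero Yoneda square for the tangent bundle of a generalized Kummer fourfold. Such a class does not tell whether the moduli space has nilpotents or has several branches. As far as we know, neither behaviour has been exhibited, and no obstructed example of $K3^{[n]}$-type has been given.

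In this note we show that both behaviours occur. First, we disprove the conjecture of Fatighenti and Onorati and find all $\lambda$ for which it holds on a very general cubic (Theorem 2.2). Up to twists and duals, only $S^kQ$, $\Lambda^2Q$ and $\mathcal End_0\,Q$ are unobstructed. For infinitely many $\lambda$ the germ is the non-reduced point $\operatorname{Spec}\mathbf C[x_1,\dots,x_{20}]/(x_1,\dots,x_{20})^2$. Second, we find obstructed stable hyperholomorphic bundles on every projective manifold of $K3^{[n]}$-type and on every manifold of generalized Kummer type, in all dimensions $\ge4$ (Theorem 2.4). Third, we show that the reduced moduli space can be singular, with branches indexed by the maximal independent sets of any given finite graph (Theorem 3.1).

The first two results rest on one observation. On an irreducible hyperkähler manifold of dimension $\ge4$, the cup product of degree one classes is injective as long as their coefficients are not multiplied together. The Yoneda square can therefore be studied through commutators in representations of the holonomy group. The examples for the third result live on abelian varieties. We do not know a moduli space with several branches at a point when $X$ is irreducible, and we make no claim about Beckmann's conjecture.

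## §1. Cup products and commutators.

**(1.1) Hyperholomorphic bundles.** Let $X$ be a compact hyperkähler manifold of complex dimension $2n$, with holomorphic symplectic form $\sigma$. We call $X$ *irreducible* if it is simply connected and $\sigma$ spans $H^0(\Omega^2)$. In that case
$$H^\bullet(X,\mathcal O)=\mathbf C[\bar\sigma]/(\bar\sigma^{n+1}).$$
The group $SU(2)$ of unit quaternions acts on differential forms. A holomorphic bundle is *hyperholomorphic* if it has a Hermitian metric whose Chern connection has $SU(2)$-invariant curvature. This property is preserved by duals and tensor products. Stability always means slope stability for the Kähler class of $X$. We use the following facts from [V1].

(a) A hyperholomorphic connection is Hermitian Yang–Mills with zero mean curvature (Theorem 2.3). Hence holomorphic sections are parallel, the bundle is polystable, and it is stable if and only if it is simple.

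(b) A stable bundle with $SU(2)$-invariant $c_1$ and $c_2$ is hyperholomorphic (Theorem 2.5). On a surface this applies to every stable bundle with $c_1=0$.

(c) If $A$ is hyperholomorphic, then multiplication by $\bar\sigma^{n-1}$ is an isomorphism $H^1(A)\to H^{2n-1}(A)$ (Theorem 4.2.A).

(d) If $F$ is stable and hyperholomorphic, then $\operatorname{Def}(F)_{\rm red}$ is isomorphic to the germ at $0$ of the reduced cone $\{a\in H^1(\mathcal End\,F): a^2=0\}$ (Theorem 6.2). The same holds if $F$ is stable and only $\mathcal End\,F$ is assumed hyperholomorphic; see [MO] and [Be, Corollary 6.3].

**(1.2) Kuranishi spaces.** For any bundle $F$, the germ $\operatorname{Def}(F)$ is the zero scheme of a holomorphic map germ $H^1(\mathcal End\,F)\to H^2(\mathcal End\,F)$. This map has no linear part, and its quadratic part is the Yoneda square $a\mapsto a^2$. We call $F$ *obstructed* if $\operatorname{Def}(F)$ is not smooth.

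**(1.2.1) Lemma.** *(a) If $a^2\neq0$ for some $a$, then $F$ is obstructed.*

*(b) If $a^2\ne0$ for all $a\neq0$, then $\operatorname{Def}(F)$ has dimension $0$.*

*(c) If the Yoneda square defines an injection $S^2H^1(\mathcal End\,F)\to H^2(\mathcal End\,F)$, then the ideal of $\operatorname{Def}(F)$ is the square of the maximal ideal $\mathfrak m$.*

*Proof:* The tangent space of $\operatorname{Def}(F)$ is all of $H^1(\mathcal End\,F)$, and its tangent cone lies in $\{a^2=0\}$. This gives (a) and (b). In case (c) the equations span $\mathfrak m^2/\mathfrak m^3$, so they generate $\mathfrak m^2$ by Nakayama's lemma.

**(1.3) The cup product.** From here to the end of §2, the manifold $X$ is irreducible and $n\ge2$.

**(1.3.1) Proposition.** *For any hyperholomorphic bundles $A,B$ on $X$, the cup product*
$$H^1(A)\otimes H^1(B)\to H^2(A\otimes B)$$
*is injective.*

*Proof:* For $a\in H^1(A)$ and $a'\in H^1(A^*)$, write the contraction of $a\cup a'$ as $\langle a,a'\rangle\,\bar\sigma\in H^2(\mathcal O)$. By (1.1)(c) and Serre duality, the pairing $\langle\ ,\ \rangle$ is perfect. Define the same pairing for $B$.

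Suppose $\sum a_i\cup b_i=0$. Multiply by $a'\cup b'$, where $a'\in H^1(A^*)$ and $b'\in H^1(B^*)$, and contract the coefficients. We get
$$-\sum_i\langle a_i,a'\rangle\langle b_i,b'\rangle\,\bar\sigma^2=0\quad\text{in }H^4(\mathcal O).$$
Since $n\ge2$, we have $\bar\sigma^2\neq0$. Thus $\sum a_i\otimes b_i$ is annihilated by every $a'\otimes b'$, and so it is zero.

Regard $\Lambda^2A$ as a summand of $A\otimes A$, with $x\wedge y=x\otimes y-y\otimes x$. The transposition of $A\otimes A$ takes $a\cup b$ to $-b\cup a$. Hence the cup product sends symmetric tensors to $H^2(\Lambda^2A)$ and skew tensors to $H^2(S^2A)$.

**(1.3.2) Corollary.** *The cup product embeds $S^2H^1(A)$ into $H^2(\Lambda^2A)$.*

For a linear map $\phi$ from a space or bundle $A$ to an associative algebra, define a map $c_\phi$ on $\Lambda^2A$ by $c_\phi(x\wedge y)=[\phi(x),\phi(y)]$. If $\phi:A\to\mathcal End\,F$ is holomorphic and $a\in H^1(A)$, then
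$$\phi(a)^2=c_\phi(a\cup a).\tag{1.3.3}$$

**(1.4) Holonomy.** Let $\mathcal A$ be an Azumaya algebra on $X$, with fiber the matrix algebra $M_r$, and suppose that it is hyperholomorphic as a vector bundle. Its multiplication is parallel by (1.1)(a). So the closure $K$ of its holonomy group is a compact subgroup of $\operatorname{Aut}(M_r)=PGL_r$. It is connected, since $X$ is simply connected. Let $\mathfrak k_{\mathbf C}\subset\mathfrak{sl}_r$ be its complexified Lie algebra.

Every representation $V$ of $K$ gives a hyperholomorphic bundle $\underline V$, and $\underline{M_r}=\mathcal A$. We abbreviate $H^i(X,\underline V)$ to $H^i(V)$. By (1.1)(a) we have $H^0(V)=V^K$, so $\underline V$ is stable whenever $V$ is irreducible. An injective $K$-map is split, and therefore induces injections on cohomology.

**(1.5) Two symmetric pairs.** We need to know when $c_\phi$ can have a kernel. Consider the following symmetric pairs $\mathfrak s=\mathfrak g\oplus\mathfrak p$.

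(I) $\mathfrak g$ is simple of rank $\geq2$, embedded diagonally in $\mathfrak s=\mathfrak g\times\mathfrak g$, and $\mathfrak p\simeq\mathfrak g$ is the antidiagonal.

(II) $\mathfrak g=\mathfrak{so}_6$, $\mathfrak s=\mathfrak{sl}_6$, and $\mathfrak p=W$ is the $20$-dimensional space of traceless symmetric matrices.

Let $N$ be the kernel of the bracket $\Lambda^2\mathfrak p\to\mathfrak g$, so that $\Lambda^2\mathfrak p\simeq\mathfrak g\oplus N$. Put
$$\mathfrak u=\mathfrak p\,t\oplus\mathfrak g\,t^2\oplus\mathfrak p\,t^3\oplus\cdots\subset\mathfrak s[t].$$
The next lemma is a special case of the theorem of Garland and Lepowsky.

**(1.5.1) Lemma.** *The Lie algebra $\mathfrak u$ is the quotient of the free Lie algebra on $\mathfrak p\,t$ by the ideal generated by $N$. The $\mathfrak g$-module $N$ is irreducible, except in case (I) with $\mathfrak g$ of type $A$. There it is the sum of two non-isomorphic, mutually dual irreducible modules.*

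*Proof:* The algebra $\mathfrak u$ is the nilradical of a maximal parabolic subalgebra of an affine Kac–Moody algebra. Its grading is given by the coefficient of the omitted simple root $\alpha_0$; see [Ka, Ch. 7, 8]. In case (I) the affine algebra is the untwisted one and $\alpha_0$ is the affine root. In case (II) it is $A_5^{(2)}$ and $\alpha_0$ is the long simple root. In particular, $\mathfrak u$ is generated in degree $1$.

By [GL, Theorem 8.6], $H_2(\mathfrak u)$ has one irreducible summand for each simple root $\alpha$ adjacent to $\alpha_0$. This summand has extreme weight $\alpha_0+s_{\alpha_0}(\alpha)$, so its degree is $1-\langle\alpha,\alpha_0^\vee\rangle$. In our cases $\langle\alpha,\alpha_0^\vee\rangle=-1$. Hence all the defining relations of $\mathfrak u$ have degree $2$, and $H_2(\mathfrak u)=N$.

The root $\alpha_0$ has one neighbour, except in the untwisted type $A_l$. There it has two, and the corresponding highest weights are $\omega_2+2\omega_l$ and $2\omega_1+\omega_{l-1}$.

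**(1.5.2) Proposition.** *Let $\rho:\mathfrak g\to\operatorname{End}U$ be a finite-dimensional irreducible representation. Let $\phi:\mathfrak p\to\operatorname{End}U$ be a nonzero $\mathfrak g$-map with $c_\phi|_N=0$. Then in case (I) the map $\phi$ is proportional to $\rho$, and in case (II) the representation $\rho$ extends to $\mathfrak{sl}_6$.*

*Proof:* By Lemma 1.5.1, $\rho$ and $\phi$ extend to a representation $\pi$ of $\mathfrak q=\mathfrak g\oplus\mathfrak u$ on $U$, with $\pi(xt)=\phi(x)$. Let $\mathfrak l=\pi(\mathfrak q)$. It acts irreducibly, so it is reductive. Since $[\mathfrak g,\mathfrak q]=\mathfrak q$, it is semisimple, and $\rho(\mathfrak g)$ projects nontrivially to each of its simple factors.

If there were more than one factor, $U$ would be a tensor product of two nontrivial $\mathfrak g$-modules. Such a product is reducible, because $\mathfrak g$ is simple. So $\mathfrak l$ is simple.

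Now $\mathfrak q$ is a Lie algebra over $\mathbf C[t^2]$. If $\pi(x)=0$, then for all $y\in\mathfrak q$ we have
$$[\pi(t^2x),\pi(y)]=[\pi(x),\pi(t^2y)]=0,$$
so $\pi(t^2x)=0$. Thus multiplication by $t^2$ descends to an endomorphism of the adjoint module of $\mathfrak l$. By Schur's lemma it is a scalar $\kappa$. In particular,
$$[\phi(x),\phi(y)]=\kappa\,\rho([x,y]),\qquad x,y\in\mathfrak p,$$
and $\mathfrak l=\rho(\mathfrak g)+\phi(\mathfrak p)$.

If $\kappa=0$, then $\phi(\mathfrak p)$ is a nonzero abelian ideal of $\mathfrak l$, which is impossible. So $\rho$ and $\kappa^{-1/2}\phi$ form a representation of $\mathfrak s$ with image $\mathfrak l$. This settles case (II). In case (I), one factor of $\mathfrak g\times\mathfrak g$ acts by zero because $\mathfrak l$ is simple. Hence $\phi=\pm\kappa^{1/2}\rho$.

To count the maps $\phi$ we use the formula of [PRV]. Let $m_i$ be the coordinates of the highest weight of $U$ in the basis of fundamental weights, and let $e_i$ be the simple root vectors. Then $\dim\operatorname{Hom}_{\mathfrak g}(\mathfrak p,\operatorname{End}U)$ is the dimension of the space of zero weight vectors $v\in\mathfrak p$ such that $e_i^{m_i+1}v=0$ for all $i$. In both of our cases, twice a root is never a weight of $\mathfrak p$. Writing $\mathfrak p_0$ for the zero weight space, we get
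$$\dim\operatorname{Hom}_{\mathfrak g}(\mathfrak p,\operatorname{End}U)=\dim\{v\in\mathfrak p_0:\ e_iv=0\text{ whenever }m_i=0\}.\tag{1.5.3}$$

## §2. Obstructed bundles on irreducible manifolds.

**(2.1) The variety of lines.** Let $X\subset Gr(2,6)$ be the variety of lines of a very general cubic fourfold, with its Plücker polarization. Let $Q$ be the restriction to $X$ of the rank $4$ quotient bundle. For a partition $\lambda=(\lambda_1,\dots,\lambda_4)$ put
$$e(\lambda)=\dim H^1(\mathcal End\,\Sigma_\lambda Q).$$
We take the following from [FO, Theorems A, B, C]; the case of $\Lambda^2Q$ goes back to [F].

(i) Every $\Sigma_\lambda Q$ is polystable. The bundle $\mathcal End_0\,Q$ of traceless endomorphisms is stable, and its second Chern class is $c_2(X)$.

(ii) $H^1(\mathcal End\,S^kQ)=0$ for all $k$, and $H^2(\mathcal End_0\,Q)=0$.

(iii) $e(\lambda)=20$ for $\lambda=(k,1,0,0)$ and $(k,1,1,0)$ with $k\ge1$, and for $\lambda=(k,2,0,0)$ with $k\ge2$. Also $e(3,2,1,0)=40$.

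By (i) and (1.1)(b), the algebra $\mathcal End\,Q$ is hyperholomorphic, and its holonomy group $K$ acts irreducibly on $\mathfrak{sl}_4$. Since $\mathfrak k_{\mathbf C}$ is a nonzero submodule, $\mathfrak k_{\mathbf C}=\mathfrak{sl}_4$. Identify this algebra with $\mathfrak g=\mathfrak{so}_6$ through its action on $\Lambda^2\mathbf C^4$. We are then in case (II), and
$$\operatorname{End}(\Lambda^2\mathbf C^4)=\mathbf C\oplus\mathfrak g\oplus W.$$
So (ii) and (iii) give
$$H^1(\mathfrak g)=H^2(\mathfrak g)=0,\qquad\dim H^1(W)=20.\tag{2.1.1}$$

Let $U=\Sigma_\lambda\mathbf C^4$, so that $\mathcal End\,\Sigma_\lambda Q=\underline{\operatorname{End}U}$. Let $d(\lambda)$ be the multiplicity of $W$ in $\operatorname{End}U$, and put $m_i=\lambda_i-\lambda_{i+1}$.

The zero weight space of $W$ consists of the triples $(w_1,w_2,w_3)$ with sum $0$. The middle simple root of $\mathfrak{sl}_4$ is $\epsilon_1-\epsilon_2$ in the usual notation for $\mathfrak{so}_6$. Its root vector kills $w$ exactly when $w_1=w_2$. The other two simple roots are $\epsilon_2\pm\epsilon_3$, and each of their root vectors kills $w$ exactly when $w_2=w_3$. By (1.5.3), $d(\lambda)$ is the number of true statements among
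$$m_2>0,\qquad m_1m_3>0.$$
In particular, $d(\lambda)=0$ only for the symmetric powers of $\mathbf C^4$ and of its dual.

Call $\lambda$ *special* if $\Sigma_\lambda Q$ is, up to a twist by a line bundle, one of
$$S^kQ,\quad S^kQ^*\ \ (k\ge0),\qquad\Lambda^2Q,\qquad\mathcal End_0\,Q.$$

**(2.2) Theorem.** *(a) Every $\Sigma_\lambda Q$ is stable.*

*(b) The germ $\operatorname{Def}(\Sigma_\lambda Q)$ is smooth if and only if $\lambda$ is special.*

*(c) Suppose that $\lambda$ is not special and that $e(\lambda)=20\,d(\lambda)$. Then $\operatorname{Def}(\Sigma_\lambda Q)$ is a non-reduced point. If moreover $d(\lambda)=1$, then*
$$\operatorname{Def}(\Sigma_\lambda Q)\simeq\operatorname{Spec}\mathbf C[x_1,\dots,x_{20}]/(x_1,\dots,x_{20})^2.$$

*Proof:* The bundle $\Sigma_\lambda Q$ is polystable, and $H^0(\operatorname{End}U)=(\operatorname{End}U)^K=\mathbf C$. This proves (a).

Let $\lambda$ be special. The symmetric powers and their duals are rigid by (ii). In the other two cases $U$ is $\mathbf C^6$ or $\Lambda^2\mathbf C^6$, and the action of $\mathfrak{sl}_6$ gives a nonzero map $\phi:W\to\operatorname{End}U$. By (iii), every class in $H^1(\operatorname{End}U)$ has the form $\phi(a)$. The map $c_\phi$ factors through $\mathfrak g$, and $H^2(\mathfrak g)=0$. So all Yoneda squares vanish, and the germ is smooth by (1.1)(d).

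From now on let $\lambda$ be non-special. Then $M=\operatorname{Hom}_K(W,\operatorname{End}U)$ has dimension $d(\lambda)\ge1$, and $H^1(W)\otimes M$ is a subspace of $H^1(\operatorname{End}U)$. We claim that
$$a^2\neq0\quad\text{for every nonzero }a\in H^1(W)\otimes M.\tag{2.2.1}$$
The proof uses three facts.

First, $c_\phi$ is injective on $N$ for every nonzero $\phi\in M$. Indeed, by Dynkin's classification [Dy], the nontrivial irreducible $\mathfrak{sl}_6$-modules that stay irreducible over $\mathfrak{so}_6$ are the $\Lambda^j\mathbf C^6$ with $j=1,2,4,5$. Their restrictions are $\Lambda^2\mathbf C^4$ and $\mathfrak{sl}_4$. So $U$ does not extend to $\mathfrak{sl}_6$, and $c_\phi|_N\neq0$ by Proposition 1.5.2. Since $N$ is irreducible, $c_\phi|_N$ is injective.

Second, $N$ occurs exactly once in $W\otimes W$. Its highest weight is $3\epsilon_1+\epsilon_2$, and it occurs once in $\Lambda^2W=\mathfrak g\oplus N$. In $S^2W$ this weight has multiplicity one, and it already belongs to the summand with highest weight $4\epsilon_1$. So $N$ does not occur in $S^2W$.

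Third, the map
$$S^2H^1(W)\to H^2(\Lambda^2W)=H^2(N)\tag{2.2.2}$$
is injective, by Corollary 1.3.2 and (2.1.1).

Now write $a=\sum_i\phi_i(a_i)$, with linearly independent $a_i\in H^1(W)$ and nonzero $\phi_i\in M$. Define $\mu_{ij}:W\otimes W\to\operatorname{End}U$ by $\mu_{ij}(x\otimes y)=\phi_i(x)\phi_j(y)$. Then
$$a^2=\sum_{i,j}\mu_{ij}(a_i\cup a_j).$$
By the first fact, there is a $K$-map $p:\operatorname{End}U\to N$ such that $p\,c_{\phi_1}$ is the identity on $N$. By the second, $p\,\mu_{ij}$ is a scalar $t_{ij}$ times the projection $W\otimes W\to N$, and $t_{11}=1$. Hence $p(a^2)$ is the image under (2.2.2) of the symmetrization of $\sum t_{ij}\,a_i\otimes a_j$. This symmetrization is nonzero, because the $a_i$ are independent and $t_{11}=1$. So $p(a^2)\ne0$, and (2.2.1) is proved.

Lemma 1.2.1(a) now completes the proof of (b). Under the assumption of (c) we have $H^1(\operatorname{End}U)=H^1(W)\otimes M$. By Lemma 1.2.1(b), the germ has dimension $0$, while its tangent space is nonzero. If $M=\mathbf C\phi$, then the map on $S^2H^1(W)$ defined by the Yoneda square is (2.2.2) followed by the injection induced by $c_\phi|_N$. So Lemma 1.2.1(c) applies.

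**(2.2.3) Examples.** By (iii), the last formula of the theorem holds for $\lambda=(k,1,0,0)$ and $(k,2,0,0)$ with $k\ge2$, and for $\lambda=(k,1,1,0)$ with $k\ge3$. For $\lambda=(2,2,0,0)$ the bundle is a twist of $\underline W$, which is hyperholomorphic of rank $20$. For $\lambda=(3,2,1,0)$ we get an isolated point of embedding dimension $40$. The equality $e(\lambda)=20\,d(\lambda)$ is expected for all $\lambda$ [FO, Conjecture 1], but part (b) does not depend on it.

**(2.3) Bundles that move.** We now show that any nontrivial family produces obstructed bundles. We keep the notation of (1.4).

**(2.3.1) Proposition.** *If $H^1(\mathfrak k_{\mathbf C})\ne0$, then the stable hyperholomorphic bundle $\underline U$ is obstructed for infinitely many irreducible representations $U$ of $K$.*

*Proof:* The center of $\mathfrak k_{\mathbf C}$ gives a trivial bundle, and $H^1(\mathcal O)=0$. So there are a simple ideal $\mathfrak g\subset\mathfrak k_{\mathbf C}$ and a nonzero class $a\in H^1(\mathfrak g)$. The compact adjoint group of $\mathfrak g$ is a quotient of $K$. Let $(\rho,U)$ be any irreducible representation of this group with all $m_i>0$.

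Let $N$ be the kernel of the bracket on $\Lambda^2\mathfrak g$. By Corollary 1.3.2, the class
$$a\cup a\in H^2(\Lambda^2\mathfrak g)=H^2(\mathfrak g)\oplus H^2(N)$$
is nonzero. If its first component is nonzero, then $\rho(a)^2\ne0$ and we are done.

Otherwise $a\cup a$ is a nonzero element of $H^2(N)$. In particular $N\neq0$, so $\mathfrak g\neq\mathfrak{sl}_2$ and we are in case (I). By (1.5.3), the space $\operatorname{Hom}_{\mathfrak g}(\mathfrak g,\operatorname{End}U)$ has dimension $\operatorname{rk}\mathfrak g\ge2$. It is spanned by maps that take the compact form of $\mathfrak g$ to skew-Hermitian operators. Choose such a map $\phi$ not proportional to $\rho$.

By Proposition 1.5.2, the kernel of $c_\phi|_N$ is a proper submodule of $N$. It is stable under conjugation with respect to the compact form, so it is self-dual. By Lemma 1.5.1 it is zero. Hence $\phi(a)^2\neq0$ by (1.3.3).

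**(2.3.2) Lemma.** *Let $\mathcal A$ be an Azumaya algebra on $X\times B$, where $B$ is a connected complex manifold. Suppose that every $\mathcal A_b$ is hyperholomorphic and that the Kodaira–Spencer map is nonzero at every $b\in B$. Then for very general $b$ the holonomy algebra of $\mathcal A_b$ satisfies $H^1(\mathfrak k_{\mathbf C})\ne0$.*

*Proof:* Choose $b$ at which $h^0(\mathcal A_b^{\otimes m})$ is minimal for every $m$. By Grauert's theorem, every section of $\mathcal A_b^{\otimes m}$ extends to the nearby fibers. Let $\xi\in H^1(\mathfrak{sl}_r)$ be a nonzero Kodaira–Spencer class at $b$, where $\mathfrak{sl}_r$ acts on $M_r$ by derivations. The obstruction to extending a section $s$ to first order is $\xi\cdot s\in H^1(\mathcal A_b^{\otimes m})$. So $\xi\cdot s=0$ for every $K$-invariant tensor $s\in M_r^{\otimes m}$.

A reductive subgroup is the stabilizer of finitely many of its invariant tensors [De, Proposition 3.1], and $M_r$ is a faithful self-dual representation of $PGL_r$. So there are $K$-invariants $s_j\in M_r^{\otimes m_j}$ such that $x\mapsto(x\cdot s_j)_j$ induces an injection
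$$\mathfrak{sl}_r/\mathfrak k_{\mathbf C}\to\bigoplus_jM_r^{\otimes m_j}.$$
This is a $K$-map, so it is injective on $H^1$. Hence $\xi$ maps to zero in $H^1(\mathfrak{sl}_r/\mathfrak k_{\mathbf C})$, i.e., $\xi\in H^1(\mathfrak k_{\mathbf C})$.

**(2.4) Theorem.** *Let $X$ be an irreducible hyperkähler manifold of dimension $\ge4$. Then $X$ carries an obstructed stable hyperholomorphic bundle:*

*(a) for a suitable Kähler class, if $X$ is projective of $K3^{[n]}$-type;*

*(b) for every Kähler class, if $b_3(X)\ne0$, in particular if $X$ is of generalized Kummer type.*

*Proof:* (a) We use results of Markman [Ma] and of Kapustka and Kapustka [KK], in the form given in [MSYZ, Lemma 1.1 and §1.4]. They provide a projective manifold $Y$ of $K3^{[n]}$-type and a twisted vector bundle $\mathcal E$ on $X\times Y$ with two properties. The algebra $\mathcal A=\mathcal End\,\mathcal E$ is hyperholomorphic for a product hyperkähler structure, and $\mathcal E$ is the kernel of an equivalence of twisted derived categories.

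By the first property, each restriction $\mathcal A_y$ is hyperholomorphic on $X$. By the second, the Kodaira–Spencer map
$$T_yY=\operatorname{Ext}^1(\mathcal O_y,\mathcal O_y)\to H^1(\mathcal A_y)$$
is an isomorphism. Its target equals $H^1(\mathfrak{sl}_r)$, since $H^1(\mathcal O_X)=0$. Now apply Lemma 2.3.2 and Proposition 2.3.1.

(b) The tangent bundle $T$ is stable and hyperholomorphic. Since $H^{3,0}(X)=0$ and $b_3\neq0$, we have $H^1(\Omega^2)\neq0$. The bundle $\Omega^2$ is a summand of $\mathcal End\,T\simeq\Omega^1\otimes\Omega^1$, so $H^1(\mathcal End\,T)\ne0$.

If $T$ is obstructed, we are done; for generalized Kummer fourfolds this is the case by [Bo]. Otherwise the moduli space of stable bundles is smooth of positive dimension near $T$. The local universal family has bijective Kodaira–Spencer map at every point, and its members are hyperholomorphic by (1.1)(b). Again apply Lemma 2.3.2 and Proposition 2.3.1.

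## §3. Moduli spaces with several branches.

Let $\Gamma$ be a finite graph with vertices $1,\dots,s$ and without loops. For $q\ge1$ put
$$C_{\Gamma,q}=\{(z_1,\dots,z_s)\in(\mathbf C^q)^s:\ z_i\otimes z_j=0\text{ for every edge }ij\}.$$
The equations are squarefree monomials, so this scheme is reduced. Its irreducible components are linear subspaces, one for each maximal independent set of vertices. It is singular as soon as $\Gamma$ has an edge.

**(3.1) Theorem.** *For every $\Gamma$ there are an abelian variety $X$ with a flat hyperkähler structure, a stable hyperholomorphic bundle $F$ on $X$, and integers $p,q\ge1$ such that*
$$\operatorname{Def}(F)\simeq(\mathbf C^p\times C_{\Gamma,q},\,0).$$
*If $\Gamma$ is a single edge, one can take $\dim X=4$ and $\operatorname{rk}F=8$. The moduli space then has two smooth branches at $F$.*

We will twist an exterior tensor product of bundles on surfaces so that some classes coming from different factors cease to commute. Obstructions coming from non-commuting rank one summands also appear, for local systems, in [JEG].

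**(3.2) A bundle on a surface.** Let $\mathbf H$ be the space of quaternions, with its Euclidean product $\langle\ ,\ \rangle$. Its complex structures are the left multiplications by $i,j,k$. Put
$$\Lambda=\mathbf Z\oplus2\mathbf Zi\oplus2\mathbf Zj\oplus2\mathbf Zk,\qquad A=\mathbf H/\Lambda.$$
The Kähler form $\langle ix,y\rangle$ is integral on $\Lambda$, so $A$ is a polarized abelian surface. For $\gamma\in\Lambda$ let $\ell(\gamma)\in\mathbf F_2$ be the real part of $\gamma$ modulo $2$. Then
$$\langle\gamma,\gamma'\rangle\equiv\ell(\gamma)\ell(\gamma')\pmod2.\tag{3.2.1}$$
Let $L$ be the flat line bundle of order two with monodromy $(-1)^\ell$.

Choose a stable rank $2$ bundle $E$ on $A$ with trivial determinant and $c_2(E)=c>0$. It exists by [HL, Theorem 5.1.3], and it is hyperholomorphic by (1.1)(b).

**(3.2.2) Lemma.** *The bundle $\mathcal End\,E\otimes L$ has $H^0=H^2=0$ and $\dim H^1=4c$.*

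*Proof:* By stability, a nonzero section is an isomorphism $E\to E\otimes L$. Let $\pi:A'\to A$ be the double cover that trivializes $L$. Its deck transformation $\tau$ is a translation. The section gives an automorphism $\psi$ of $\pi^*E$ with $\tau^*\psi=-\psi$.

The characteristic polynomial of $\psi$ is constant, so its two eigenvalues are nonzero and opposite. Hence $\pi^*E=P\oplus\tau^*P$ for a line bundle $P$. Translations act trivially on cohomology, so $c_1(P)=0$ and $c_2(\pi^*E)=0$. This contradicts $c>0$.

The other two statements follow from Serre duality and Riemann–Roch.

**(3.3) The twisting bundle.** Let $b=(b_{ij})$ be an invertible alternating $k\times k$ matrix over $\mathbf F_2$, and let $X=A^k$. The following bundle is semi-homogeneous in the sense of [Mu1]. The lattice $\Lambda$ was chosen to make it hyperholomorphic as well.

**(3.3.1) Lemma.** *There is a hyperholomorphic bundle $G$ of rank $2^{k/2}$ on $X$ with*
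$$\mathcal End\,G=\bigoplus_{\epsilon\in\mathbf F_2^k}L^{\epsilon_1}\boxtimes\cdots\boxtimes L^{\epsilon_k}.$$
*If $L_i$ denotes the summand pulled back from $L$ on the $i$th factor, then local sections of $L_i$ and $L_j$ commute when $b_{ij}=0$ and anticommute when $b_{ij}=1$.*

*Proof:* Consider the algebra with generators $u_1,\dots,u_k$ and relations
$$u_i^2=1,\qquad u_iu_j=(-1)^{b_{ij}}u_ju_i.$$
Since $b$ is invertible, it is the matrix algebra $M_r$ with $r=2^{k/2}$. We may take the $u_i$ unitary. The ordered monomials $u^\epsilon$, $\epsilon\in\mathbf F_2^k$, form a basis of $M_r$.

The matrix $b^{-1}$ is alternating, so it lifts to an integral skew-symmetric matrix $(n_{ij})$. Define a constant $2$-form on $\mathbf H^k$ by
$$\beta(x,y)=\tfrac12\sum_{i,j}n_{ij}\langle x_i,y_j\rangle.$$
It is invariant under left multiplication by unit quaternions.

For $\gamma\in\Lambda^k$ put $\epsilon(\gamma)=b^{-1}(\ell(\gamma_1),\dots,\ell(\gamma_k))^{t}$. Conjugation by $u^{\epsilon(\gamma)}$ multiplies $u_i$ by $(-1)^{\ell(\gamma_i)}$. By (3.2.1), the group commutator of $u^{\epsilon(\gamma)}$ and $u^{\epsilon(\gamma')}$ is the sign $\exp(2\pi\sqrt{-1}\,\beta(\gamma,\gamma'))$. It follows that the transformations
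$$(x,v)\mapsto\bigl(x+\gamma,\ \exp(\pi\sqrt{-1}\,\beta(\gamma,x))\,u^{\epsilon(\gamma)}v\bigr)$$
of $\mathbf H^k\times\mathbf C^r$ commute with one another. Letting $\gamma$ run through a basis of $\Lambda^k$, we obtain an action of $\Lambda^k$.

This action preserves the unitary connection $d-\pi\sqrt{-1}\,\beta(x,dx)$, whose curvature is a constant multiple of $\beta\cdot\mathrm{Id}$. So the quotient $G$ is hyperholomorphic. The bundle $\mathcal End\,G$ is flat, and its monodromy is conjugation by $u^{\epsilon(\gamma)}$. The lines $\mathbf Cu^\epsilon$ give the required decomposition.

**(3.4) Proof of Theorem 3.1.** Let $\mathsf A$ be the adjacency matrix of $\Gamma$. Take
$$k=2s,\qquad b=\begin{pmatrix}\mathsf A&1\\1&0\end{pmatrix}.$$
For a single edge, take instead $k=s=2$ and $b=\mathsf A$. Put $E_i=E$ for $i\le s$ and $E_i=\mathcal O_A$ for $i>s$. The bundle
$$F=(E_1\boxtimes\cdots\boxtimes E_k)\otimes G$$
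is hyperholomorphic. With $B_i^0=\mathcal End\,E_i$ and $B_i^1=\mathcal End\,E_i\otimes L$, we have
$$\mathcal End\,F=\bigoplus_{\epsilon\in\mathbf F_2^k}B_1^{\epsilon_1}\boxtimes\cdots\boxtimes B_k^{\epsilon_k}.$$

For every $i$ we have $H^0(B_i^0)=\mathbf C$ and $H^0(B_i^1)=H^2(B_i^1)=0$. By the Künneth formula $F$ is simple, hence stable, and
$$H^1(\mathcal End\,F)=\bigoplus_i(Y_i\oplus Z_i),\qquad Y_i=H^1(B_i^0),\quad Z_i=H^1(B_i^1).$$
Here $\dim Z_i=4c$ for $i\le s$, and $Z_i=H^1(L)=0$ for $i>s$.

Let $a=\sum a_i$, where $a_i=y_i+z_i\in Y_i\oplus Z_i$. We compute $a^2$.

The class $a_i^2$ is pulled back from $H^2(A,B_i^0\oplus B_i^1)$. This space equals $H^2(\mathcal O_A)\cdot\mathrm{Id}$, by Serre duality and the simplicity of $E_i$. The trace of the square of a degree one class is zero. Hence $a_i^2=0$.

For $i\ne j$, local sections of $B_i^\epsilon$ and $B_j^{\epsilon'}$ commute inside $\mathcal End\,F$, unless $\epsilon=\epsilon'=1$ and $b_{ij}=1$. In that case they anticommute. Since the classes have odd degree, $a_ia_j+a_ja_i$ equals $2z_iz_j$ if $b_{ij}=1$, and is zero otherwise. Therefore
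$$a^2=2\sum_{i<j,\ ij\text{ an edge of }\Gamma}z_i\otimes z_j.$$
The terms of this sum lie in distinct Künneth summands $Z_i\otimes Z_j$ of $H^2(\mathcal End\,F)$. So the scheme $\{a^2=0\}$ is the reduced cone
$$C=\mathbf C^p\times C_{\Gamma,q},\qquad p=\sum_i\dim Y_i,\quad q=4c.$$

By (1.1)(d), $\operatorname{Def}(F)_{\rm red}\simeq(C,0)$. The tangent cone of $\operatorname{Def}(F)$ is a closed subscheme of $C$. So the Hilbert–Samuel function of $\operatorname{Def}(F)$ does not exceed that of its reduction, and hence $\operatorname{Def}(F)$ is reduced. This proves the theorem.
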